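\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{remark}{Remark}

\title{A Short Proof Of Uniqueness In The Fractional Magnetic Calder\'on Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent \textbf{ABSTRACT.}\, We give a short proof of Li's theorem that exterior partial measurements determine the electric potential of the fractional magnetic operator. We include a proof of the underlying strong uniqueness property, which one differential identity reduces to classical interior unique continuation. A single adjoint solution then identifies the potential.

\section{Introduction}

The Calder\'on problem asks whether the coefficients of an elliptic equation can be found from boundary measurements. For the magnetic Schr\"odinger operator, uniqueness results go back to \cite{sun, nsu}. In the fractional problem, the measurements are made in the exterior $\Omega_e:=\mathbb{R}^n\setminus\bar\Omega$ of a bounded domain $\Omega$. Ghosh, Salo and Uhlmann \cite{gsu} showed that they determine $q$ in $(-\Delta)^s+q$. Ghosh, Lin and Xiao \cite{glx} obtained the same conclusion for $\mathcal{L}^s+q$, where
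$$\mathcal{L}:=-\nabla\cdot(M(x)\nabla)$$
and $M$ is smooth, real symmetric and uniformly elliptic.

Extending the fractional magnetic Laplacian of \cite{ds}, Li \cite{li} introduced the operator
$$\mathcal{L}^s_Au(x):= 2\lim_{\epsilon\to 0^+}\int_{|x-y|\geq\epsilon}\big(u(x)-e^{i(x-y)\cdot A(\frac{x+y}{2})}u(y)\big)K(x,y)\,dy.$$
Here $A$ is a real vector field and $K$ is the kernel associated with $\mathcal{L}^s$. A potential $q$ is called regular if the form of $\mathcal{L}^s_A+q$ is coercive on $\tilde H^s(\Omega)$. In that case the problem
$$(\mathcal{L}^s_A+q)u=0\,\,\,\text{in}\,\,\Omega,\qquad u|_{\Omega_e}=g$$
has exactly one solution $u_g$, and the Dirichlet-to-Neumann map (DN map) is $\Lambda_{A,q}g:=\mathcal{L}^s_Au_g|_{\Omega_e}$.

Our purpose is to give a simpler proof of Theorem 1.1 in \cite{li}, which reads as follows.

\begin{thm}\label{main}
Let $A\in L^\infty(\mathbb{R}^n)$ and $r>0$ satisfy $\Omega\cup\mathrm{supp}\,A\subset B_r(0)$. For $j=1,2$, let $q_j\in L^\infty(\Omega)$ be regular for $\mathcal{L}^s_A$ and let $W_j\subset\Omega_e$ be open with $W_j\setminus\overline{B_{3r}}(0)\neq\emptyset$. If
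\begin{equation}\label{data}
\Lambda_{A,q_1}g|_{W_2}=\Lambda_{A,q_2}g|_{W_2},\qquad g\in C^\infty_c(W_1),
\end{equation}
then $q_1=q_2$.
\end{thm}

The difficulty lies in the strong uniqueness property: if $u=\mathcal{L}^su=0$ in a nonempty open set $U$, then $u=0$. We derive it from the fact that
$$V(z):=\int_0^\infty e^{-z/t}\,e^{-t\mathcal{L}}u\,\frac{dt}{t^{1+s}}\qquad\text{satisfies}\qquad zV''+(1+s)V'=\mathcal{L}V.$$
This equation is used twice. At $z=0$ it is a recursion for Taylor coefficients, which gives $V=0$ in $U\times(0,\infty)$. For $z>0$ it is elliptic with smooth coefficients, which gives $V=0$ everywhere. Apart from basic analysis, we quote only the Gaussian upper bound for the heat kernel, which is already used to set up the problem, and the classical Proposition \ref{local} on local equations.

\begin{remark}
In \cite{li} the strong uniqueness property is taken from \cite{glx}. The proof there needs regularity theory for the degenerate extension problem of \cite{cs, st}, a frequency function and a doubling inequality. A shorter route comes from the heat semigroup method of \cite{feiz, fgku, gu}. One shows that the moments of $e^{-t\mathcal{L}}u|_U$ in $1/t$ vanish, inverts an integral transform to get $e^{-t\mathcal{L}}u|_U=0$, and applies unique continuation for the heat equation. See \cite{fku} for such an argument on closed manifolds, and \cite{ll} for a resolvent version for the present operators. For $s=\frac12$ there is also an early short proof by Masuda \cite{masuda}.

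Our argument borrows from both routes. The function $z^sV(z)/\Gamma(s)$ is the Stinga--Torrea extension \cite{st} with normal variable $2\sqrt z$, and the Taylor coefficients of $V$ are multiples of the moments above. The closest work is that of R\"uland \cite{ruland}, who expands the extension kernel of a closed manifold in the normal variable in order to recover the heat and wave kernels. What we gain by applying elliptic unique continuation directly to $V$ is that no theory at the degenerate boundary, no inversion of a transform and no parabolic uniqueness theorem is needed.
\end{remark}

\begin{remark}
The remaining part of the proof in \cite{li} follows \cite{gsu}. It combines an integral identity with Runge approximation for both $\mathcal{L}^s_A+q_1$ and $\mathcal{L}^s_{-A}+q_2$. We start instead from the observation of \cite{grsu} (see also \cite{hl}) that the data determine the solution $u_g$, so $(q_1-q_2)u_g=0$. For bounded potentials, those papers finish with unique continuation from sets of positive measure, in the setting $A=0$, $M=I$, $s\geq\frac14$. Since $g$ may vary here, one adjoint solution is enough. This is the duality behind Runge approximation in \cite{gsu, li}, used for a single functional, so the integral identity and the approximation argument both drop out.
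\end{remark}

Section 2 fixes the notation and states the classical results we quote. Sections 3 and 4 recall the weak formulation of the problem from \cite{li} and verify the elementary facts about it that we need. Section 5 proves the strong uniqueness property and Theorem \ref{main}.

\section{Preliminaries}

We use the following conventions.
\begin{itemize}
\item $n\geq2$, $0<s<1$, and $\Omega\subset\mathbb{R}^n$ is a bounded Lipschitz domain

\item $B_r(0):=\{|x|<r\}$ and $\overline{B_r}(0):=\{|x|\leq r\}$

\item $A\in L^\infty(\mathbb{R}^n)$ takes values in $\mathbb{R}^n$, while scalar functions, including $q$, may be complex

\item $(u,v):=\int u\bar v$, and integrals without a domain are taken over $\mathbb{R}^n$

\item $b, c, C$ are positive constants, and $C$ may change from line to line.
\end{itemize}

\subsection{Sobolev spaces}
We equip $H^s(\mathbb{R}^n)$ with the norm given by
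$$\|u\|^2_{H^s}:=\|u\|^2_{L^2}+\iint\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dxdy.$$
The closure of $C^\infty_c(\Omega)$ in this norm is denoted by $\tilde H^s(\Omega)$. Its elements vanish a.e.\ outside $\Omega$.

\subsection{Heat kernels}
Fix a smooth real symmetric matrix function $M$ on $\mathbb{R}^n$ with $C^{-1}|\xi|^2\leq M(x)\xi\cdot\xi\leq C|\xi|^2$. The form $\int M\nabla u\cdot\nabla\bar v$ on $H^1(\mathbb{R}^n)$ realizes $\mathcal{L}$ as a non-negative self-adjoint operator whose domain contains $C^\infty_c(\mathbb{R}^n)$. Thus $e^{-t\mathcal{L}}$ is a strongly continuous semigroup of self-adjoint contractions on $L^2(\mathbb{R}^n)$. Its kernel satisfies (see Chapter 3 in \cite{davies})
\begin{equation}\label{gauss}
0\leq p_t(x,y)=p_t(y,x)\leq Ct^{-n/2}e^{-b|x-y|^2/t},\qquad x,y\in\mathbb{R}^n,\ t>0.
\end{equation}
With a fixed normalizing constant $C_0>0$, set
\begin{equation}\label{K}
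K(x,y):=C_0\int_0^\infty p_t(x,y)\frac{dt}{t^{1+s}}.
\end{equation}
Integrating (\ref{gauss}) in $t$ gives $0\leq K(x,y)=K(y,x)\leq C|x-y|^{-n-2s}$.

\subsection{Local elliptic equations}
The next statement is interior elliptic regularity combined with Aronszajn's theorem \cite{aronszajn} (see also Section 17.2 in \cite{hormander}). Both results are local, so no uniform bounds on the coefficients are required.

\begin{prop}\label{local}
Let $P$ be a second order elliptic differential operator with smooth real coefficients on a connected open set $D\subset\mathbb{R}^N$. If $V\in L^2_{loc}(D)$ solves $PV=0$ in the sense of distributions and vanishes in a nonempty open subset of $D$, then $V=0$ in $D$.
\end{prop}

\section{Fractional Operator $\mathcal{L}^s_A$}

Put $E_A(x,y):=e^{i(x-y)\cdot A(\frac{x+y}{2})}$.

\begin{define}
For $u,v\in H^s(\mathbb{R}^n)$, we set $\langle\mathcal{L}^s_Au,\bar v\rangle:=\mathcal{E}_A(u,v)$, where
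\begin{equation}\label{form}
\mathcal{E}_A(u,v):=\iint\big(u(x)-E_A(x,y)u(y)\big)\overline{\big(v(x)-E_A(x,y)v(y)\big)}K(x,y)\,dxdy.
\end{equation}
\end{define}

The form $\mathcal{E}_A$ is Hermitian. It is also bounded on $H^s(\mathbb{R}^n)$. Indeed,
$$|u(x)-E_A(x,y)u(y)|\leq|u(x)-u(y)|+C\min\{1,|x-y|\}\,|u(y)|$$
and $\int\min\{1,|x|^2\}|x|^{-n-2s}\,dx<\infty$. Hence $\mathcal{E}_A(u,u)\leq C\|u\|_{H^s}^2$, and the Cauchy--Schwarz inequality applies.

As observed in \cite{li}, points far from $\Omega$ interact with $\Omega$ without a magnetic phase.

\begin{lemma}\label{far}
Let $\Omega\cup\mathrm{supp}\,A\subset B_r(0)$. For $u\in\tilde H^s(\Omega)$ and $g\in C^\infty_c(\mathbb{R}^n\setminus\overline{B_{3r}}(0))$,
$$\mathcal{E}_A(u,g)=-2\iint K(x,y)u(y)\overline{g(x)}\,dxdy.$$
\end{lemma}
\begin{proof}
Since $u\bar g=0$, the integrand of $\mathcal{E}_A(u,g)$ equals
$$-\Big(E_A(x,y)u(y)\overline{g(x)}+\overline{E_A(x,y)}u(x)\overline{g(y)}\Big)K(x,y).$$
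Both terms vanish unless one of $x,y$ has norm less than $r$ and the other has norm greater than $3r$. In that case $|x-y|>2r$, so both terms are integrable, and $|\frac{x+y}{2}|>r$, so $E_A(x,y)=1$. The two integrals agree because $K$ is symmetric.
\end{proof}

\section{Exterior Dirichlet Problem and DN Map}

\begin{define}
For $q\in L^\infty(\Omega)$ and $u,v\in H^s(\mathbb{R}^n)$, let
$$B_{A,q}(u,v):=\mathcal{E}_A(u,v)+\int_\Omega qu\bar v.$$
We call $q$ regular for $\mathcal{L}^s_A$ if this form is coercive on $\tilde H^s(\Omega)$, i.e.\ $|B_{A,q}(v,v)|\geq c\|v\|_{H^s}^2$ for all $v\in\tilde H^s(\Omega)$.
\end{define}

Let $q$ be regular. By the Lax--Milgram theorem, every bounded antilinear functional on $\tilde H^s(\Omega)$ equals $B_{A,q}(w,\cdot)$ for a unique $w\in\tilde H^s(\Omega)$. Likewise, every bounded linear functional equals $B_{A,q}(\cdot,\phi)$ for a unique $\phi\in\tilde H^s(\Omega)$.

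Given $g\in H^s(\mathbb{R}^n)$, apply the first statement to $-B_{A,q}(g,\cdot)$ and put $u_g:=g+w$. This is the unique weak solution of the exterior Dirichlet problem, meaning that
\begin{equation}\label{weak}
u_g-g\in\tilde H^s(\Omega),\qquad B_{A,q}(u_g,v)=0\quad\text{for all }v\in\tilde H^s(\Omega).
\end{equation}

\begin{define}
For regular $q$, the DN map is given by
\begin{equation}\label{DN}
\langle\Lambda_{A,q}g,h\rangle:=B_{A,q}(u_g,\bar h),\qquad g,h\in H^s(\mathbb{R}^n).
\end{equation}
The restriction of $\Lambda_{A,q}g$ to an open set $W\subset\Omega_e$ is obtained by taking $h\in C^\infty_c(W)$.
\end{define}

\section{Proof of the Main Theorem}

We begin with the strong uniqueness property (Theorem 1.2 in \cite{glx}), stated directly in terms of $K$.

\begin{prop}\label{ucp}
Let $u\in L^2(\mathbb{R}^n)$ vanish in a nonempty open set $U$. If
\begin{equation}\label{hyp}
\iint K(x,y)u(y)\overline{g(x)}\,dxdy=0,\qquad g\in C^\infty_c(U),
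\end{equation}
then $u=0$ in $\mathbb{R}^n$.
\end{prop}
\begin{proof}
Let $k(z,t):=e^{-z/t}t^{-1-s}$ and
$$V(z):=\int_0^\infty k(z,t)\,e^{-t\mathcal{L}}u\,dt\in L^2(\mathbb{R}^n),\qquad z>0.$$
The substitution $t=z/\tau$ gives
$$z^sV(z)=\int_0^\infty e^{-\tau}\tau^{s-1}e^{-(z/\tau)\mathcal{L}}u\,d\tau.$$
By dominated convergence, $V$ is continuous with values in $L^2$, and $z^sV(z)\to\Gamma(s)u$ as $z\to0^+$. So it is enough to prove that $V=0$.

\medskip
\noindent\emph{The equation for $V$.} For $g\in C^\infty_c(\mathbb{R}^n)$, put
\begin{equation}\label{F}
f_g(t):=(e^{-t\mathcal{L}}u,g)=(u,e^{-t\mathcal{L}}g),\qquad F_g(z):=(V(z),g)=\int_0^\infty k(z,t)f_g(t)\,dt.
\end{equation}
Each $f_g$ is bounded, and $f_g'=-f_{\mathcal{L}g}$. For $z>0$, the function $k$ tends to $0$ as $t\to0^+$ and as $t\to\infty$, and
$$\partial_tk=\Big(\frac{z}{t^2}-\frac{1+s}{t}\Big)k=z\partial_z^2k+(1+s)\partial_zk.$$
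One integration by parts in $t$ therefore yields
\begin{equation}\label{ode}
F_{\mathcal{L}g}=zF_g''+(1+s)F_g',\qquad z>0.
\end{equation}
Regard $V$ as an $L^2_{loc}$ function of $(x,z)$. Products $g(x)\chi(z)$ span a dense set of test functions, so (\ref{ode}) says that, in the sense of distributions,
\begin{equation}\label{pde}
z\partial_z^2V+(1+s)\partial_zV+\nabla_x\cdot(M\nabla_xV)=0\qquad\text{in }\mathbb{R}^n\times(0,\infty).
\end{equation}

\medskip
\noindent\emph{Vanishing above $U$.} Let $g\in C^\infty_c(U)$. Choose $d>0$ such that $|x-y|\geq d$ whenever $x\in\mathrm{supp}\,g$ and $y\notin U$. For such $x,y$, (\ref{gauss}) gives
$$p_t(x,y)\leq Ce^{-c/t}\cdot t^{-n/2}e^{-b|x-y|^2/(2t)},\qquad c:=bd^2/2.$$
The $L^1$ norm of $t^{-n/2}e^{-b|\cdot|^2/(2t)}$ does not depend on $t$, so Young's inequality gives
$$|f_g(t)|\leq Ce^{-c/t}\|u\|_{L^2}\|g\|_{L^2}.$$
Hence the integral in (\ref{F}) extends $F_g$ holomorphically to the half-plane $\mathrm{Re}\,z>-c$. The same bound on $p_t$ justifies Fubini's theorem, and (\ref{K}) and (\ref{hyp}) give $F_g(0)=0$.

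All of this applies to $\mathcal{L}g$ as well, since $\mathcal{L}g\in C^\infty_c(U)$. Differentiating (\ref{ode}) $m$ times and letting $z\to0^+$, we get
$$(m+1+s)F_g^{(m+1)}(0)=F_{\mathcal{L}g}^{(m)}(0),\qquad m\geq0.$$
By induction on $m$, we have $F_g^{(m)}(0)=0$ for all $m\geq0$ and all $g\in C^\infty_c(U)$. Thus $F_g\equiv0$ for all these $g$, which means that $V=0$ in $U\times(0,\infty)$.

\medskip
\noindent\emph{Vanishing everywhere.} Equation (\ref{pde}) is elliptic with smooth real coefficients on the connected open set $\mathbb{R}^n\times(0,\infty)$. Proposition \ref{local} now gives $V=0$.
\end{proof}

\begin{cor}\label{cor}
Let $\Omega\cup\mathrm{supp}\,A\subset B_r(0)$ and let $W$ be open with $W\setminus\overline{B_{3r}}(0)\neq\emptyset$. If $u\in\tilde H^s(\Omega)$ and $\mathcal{E}_A(u,g)=0$ for all $g\in C^\infty_c(W)$, then $u=0$.
\end{cor}
\begin{proof}
The function $u$ vanishes in $U:=W\setminus\overline{B_{3r}}(0)$, and (\ref{hyp}) holds by Lemma \ref{far}.
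\end{proof}

The theorem follows by applying this corollary once in $W_2$ and once in $W_1$.

\begin{proof}[Proof of Theorem \ref{main}]
By the Lax--Milgram theorem, there is $\phi\in\tilde H^s(\Omega)$ with
\begin{equation}\label{adj}
B_{A,q_1}(v,\phi)=\int_\Omega(q_1-q_2)v,\qquad v\in\tilde H^s(\Omega).
\end{equation}
We show that $\phi=0$.

Let $g\in C^\infty_c(W_1)$ and let $u_j$ be the solution of (\ref{weak}) for $q=q_j$. Functions in $C^\infty_c(W_2)$ vanish in $\Omega$, so (\ref{data}) and (\ref{DN}) give
$$\mathcal{E}_A(u_1-u_2,h)=0,\qquad h\in C^\infty_c(W_2).$$
Since $u_1-u_2\in\tilde H^s(\Omega)$, Corollary \ref{cor} gives $u_1=u_2$. Subtracting the two equations (\ref{weak}), we find that $(q_1-q_2)u_1=0$ a.e.\ in $\Omega$.

Now take $v=u_1-g$ in (\ref{adj}). Since $g=0$ in $\Omega$ and $B_{A,q_1}(u_1,\phi)=0$,
$$0=\int_\Omega(q_1-q_2)(u_1-g)=B_{A,q_1}(u_1-g,\phi)=-\mathcal{E}_A(g,\phi)=-\overline{\mathcal{E}_A(\phi,g)}.$$
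This holds for every $g\in C^\infty_c(W_1)$, so $\phi=0$ by Corollary \ref{cor}. Then (\ref{adj}) gives $\int_\Omega(q_1-q_2)v=0$ for all $v\in C^\infty_c(\Omega)$, and hence $q_1=q_2$.
\end{proof}

\end{document}
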